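\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, latexsym}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\ug}{\leqslant_{\mathrm{ug}}}
\newcommand{\nug}{\leqslant_{\mathrm{ng}}}
\newcommand{\ud}{\overline{d}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{oq}[thm]{Open Question}

\title{Minimal Pairs Below Every Nonzero Generic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every nonzero generic degree bounds a minimal pair, and
indeed continuum many degrees any two of which form a minimal pair, in
both the uniform and the nonuniform generic degrees. In particular,
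there are no minimal generic degrees. We also show that not every
nonzero generic degree is half of a minimal pair, and that there are
minimal pairs in the effective dense degrees. These results answer
questions of Jockusch and Schupp; Igusa; Hirschfeldt; and Astor,
Hirschfeldt, and Jockusch.
\end{abstract}

\maketitle

An algorithm is generic if it never gives a wrong answer and only
rarely fails to give one. This notion is due to Kapovich, Myasnikov,
Schupp, and Shpilrain~\cite{KMSS}, and its computability theory, along
with that of the companion notion of coarse computability, was
developed by Jockusch and Schupp~\cite{JocSch}. Rarity is measured by
asymptotic density. We call $A \subseteq \omega$ \emph{dense} if it has
density $1$, that is, if $\lim_n |A \cap [0,n)|/n = 1$.

\begin{defn}
A partial function is a \emph{generic description} of $A$ if its domain
is dense and it agrees with $A$ on that domain. A set is a \emph{coarse
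description} of $A$ if it agrees with $A$ on a dense set. If $A$ has a
partial computable generic description, then it is \emph{generically
computable}.
\end{defn}

The associated reducibilities are defined using enumeration operators.
Such an operator is a c.e.\ set $W$ of pairs $(F,x)$ with $F$ finite,
and $W^X$ consists of those $x$ for which $(F,x) \in W$ for some $F
\subseteq X$. Thus $X \subseteq X'$ implies $W^X \subseteq W^{X'}$.
Partial functions are identified with their graphs.

\begin{defn}
We write $A \nug B$, and call $A$ \emph{nonuniformly generically
reducible} to $B$, if for each generic description $f$ of $B$ there is
an enumeration operator $W$ for which $W^f$ is a generic description of
$A$. If one $W$ works for all $f$, then we write $A \ug B$, and call
$A$ \emph{uniformly generically reducible} to $B$.
\end{defn}

In both of the resulting degree structures, the generically computable
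sets form the least degree $\mathbf 0$. Two nonzero degrees form a
\emph{minimal pair} if $\mathbf 0$ is their only common lower bound,
and a nonzero degree is \emph{minimal} if $\mathbf 0$ is the only
degree strictly below it. Igusa~\cite{Igusa} proved that for any two
noncomputable oracles, some set that is not generically computable is
generically computable relative to each of them. Minimal pairs of
generic degrees nevertheless exist.

\begin{thm}[Hirschfeldt~\cite{Hirschfeldt}]
\label{hthm}
There are two dense $\Delta^0_2$ sets whose nonuniform generic degrees,
and hence whose uniform generic degrees, form a minimal pair.
\end{thm}

Royer~\cite{Royer} later showed that the pairs of sets whose generic
degrees form a minimal pair have measure $0$. Even so, we will find
minimal pairs below every nonzero degree. Doing so requires settling
two older problems.

\begin{q}[Jockusch and Schupp~\cite{JocSch}; Igusa~\cite{Igusa2}]
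\label{minq}
Is there a minimal generic degree? Does every nonzero generic degree
bound a nonzero degree containing a dense set?
\end{q}

Igusa~\cite{Igusa2} showed that a positive answer to the second part
gives a negative answer to the first in the uniform degrees. A positive
answer to the second part was known for degrees that are not
quasiminimal, by~\cite{Igusa}, and for several further classes,
including the degrees of $1$-generic and of $1$-random sets, by work of
Cholak and Igusa~\cite{CI}.

We prove the following strengthening of the existence statement in
Theorem~\ref{hthm}. Its proof uses a different construction of minimal
pairs, in which the only restriction is that the numbers missing from
the two sets be far apart in a suitable sense.

\begin{thm}
\label{main}
Suppose that $Y$ is not generically computable. Then there are dense
sets $X_S \ug Y$, for $S \subseteq \omega$, with the following
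properties.
\begin{enumerate}
\item $X_S$ is generically computable if and only if $S$ is finite.
\item If $S \cap S'$ is finite, then every set that is nonuniformly
generically reducible to both $X_S$ and $X_{S'}$ is generically
computable.
\item The map $S \mapsto X_S$ induces a join-preserving order embedding
of $\mathcal P(\omega)/\mathrm{fin}$ into both the uniform and the
nonuniform generic degrees.
\end{enumerate}
\end{thm}

Letting $S$ range over an almost disjoint family of size continuum, we
obtain the following.

\begin{cor}
In both the uniform and the nonuniform generic degrees, every nonzero
degree bounds continuum many degrees any two of which form a minimal
pair. In particular, neither structure has a minimal degree.
\end{cor}

After proving Theorem~\ref{main}, we show that ``bounds a minimal
pair'' cannot be replaced by ``is half of a minimal pair'', and that
the sets $X_S$ also give minimal pairs in the effective dense degrees.

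\medskip

We first fix some notation. Let $I_k = [2^k,2^{k+1})$, which we call
the $k$th \emph{block}. Let $d_k(A) = 2^{-k}|A \cap I_k|$ and $\ud(A) =
\limsup_k d_k(A)$. Then $\ud(A)$ is within a constant factor of the
upper density of $A$, so $A$ is dense if and only if $d_k(A) \to 1$.
For $n>0$, let $\nu(n)$ be the exponent of $2$ in $n$, so that
$\nu(n)<n$, and let $\nu(0)=0$. The $e$th \emph{column} of $A$ is
$A^{[e]} = \{y : 2^e(2y+1) \in A\}$. Since $\{n : \nu(n) \geq c\}$ has
density $2^{-c}$, a set is dense if and only if all of its columns are.
When we specify a set by its blocks or columns, we ignore the number
$0$. Let $V_0,V_1,\ldots$ and $W_0,W_1,\ldots$ be effective listings of
the c.e.\ sets and the enumeration operators, and let $V_{e,s}$ be the
stage $s$ approximation to $V_e$. We use the Cantor pairing function,
so $\langle m,u \rangle$ is increasing in $u$ and at least $m+u$.

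For a dense set $Z$, we may discard the zeros of a generic description
of $Z$, and so identify such descriptions with dense subsets of $Z$
(see~\cite{Igusa2}). Thus $Z$ is generically computable if and only if
it has a dense c.e.\ subset, and reducing $Z$ to $Y$ amounts to
enumerating a dense subset of $Z$ from each generic description of $Y$.
Every superset of $Z$ is uniformly reducible to $Z$, and the degree of
the intersection of two dense sets is the join of their degrees.

Theorem~\ref{main} rests on two results. The first answers the second
part of Question~\ref{minq}.

\begin{thm}
\label{bounding}
If $Y$ is not generically computable, then there is a dense $Z \ug Y$
with no dense c.e.\ subset.
\end{thm}

For the second, we use Kleene's theorem that there is a computable tree
$T \subseteq \omega^{<\omega}$ with an infinite path but no
hyperarithmetical one (see~\cite[Chapter 16]{Rogers}). Fix such a $T$
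and a path $g$ on it.

\begin{defn}
A set $H$ of positive integers is \emph{thin} if for all $a_0 < \cdots
< a_{l-1}$ in $H$,
\begin{enumerate}
\item $\nu(a_{i+1}) > a_i$ for all $i<l-1$, and
\item there is a $\sigma \in T$ of length $l$ with $\sigma(i) \leq a_i$
for all $i<l$.
\end{enumerate}
\end{defn}

The thin sets form a $\Pi^0_1$ class closed under subsets. If
$p_0<p_1<\cdots$ is an arithmetical sequence, then no thin set meets
every interval $(p_i,p_{i+1}]$. Otherwise, the tree of all $\sigma \in
T$ with $\sigma(i) \leq p_{i+1}$ for all $i<|\sigma|$ would be
infinite, and so would have an arithmetical path by K\"onig's Lemma. In
particular, every arithmetical thin set is finite.

\begin{thm}
\label{thinthm}
Let $H_0$ and $H_1$ be disjoint sets whose union is thin. If $Z$ is
dense and $Z \nug \omega \setminus H_j$ for both $j \leq 1$, then $Z$
has a dense c.e.\ subset.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main} from Theorems~\ref{bounding}
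and~\ref{thinthm}]
Let $Z$ be as in Theorem~\ref{bounding}, and let $Z^*$ be the set all
of whose columns equal $Z$. Then $Z^*$ is dense and $Z^* \ug Y$. If $U$
is a dense c.e.\ set, then so is each $U^{[c]}$, and hence $U^{[c]}
\nsubseteq Z$. So $\nu$ is unbounded on $U \setminus Z^*$.

Let $U_0,U_1,\ldots$ be a (noneffective) list of the dense c.e.\ sets.
Let $G$ be a strictly increasing function that dominates every
arithmetical function. (For now we need only that $G(n) \geq n$. The
domination will be used in Theorem~\ref{edthm}.) Choose
$h_0<h_1<\cdots$ so that
\[
h_i \in (U_0 \cap \cdots \cap U_i) \setminus Z^*, \qquad
\nu(h_i) > g(i), \qquad \nu(h_{i+1}) > G(h_i).
\]
Then $H = \{h_i : i \in \omega\}$ is thin, with initial segments of $g$
witnessing the second clause of the definition. Let $X_S = \omega
\setminus \{h_i : i \in S\}$. Since $X_S \supseteq Z^*$, the set $X_S$
is dense and $X_S \ug Y$.

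If $S$ is finite then $X_S$ is cofinite, and if $S$ is infinite then
$X_S$ contains no $U_i$. So (1) holds. For (2), finite changes do not
affect degrees, so we may assume that $S \cap S' = \emptyset$. If $X_S$
and $X_{S'}$ had a common lower bound that is not generically
computable, then by Theorem~\ref{bounding} they would have a dense one,
contrary to Theorem~\ref{thinthm}.

For (3), joins are preserved because $X_{S \cup S'} = X_S \cap X_{S'}$.
If $S \setminus S'$ is finite then $X_S \ug X_{S'}$. Otherwise, $X_{S
\setminus S'}$ is reducible to $X_S$, but by (1) and (2) it is not
nonuniformly reducible to $X_{S'}$, so neither is $X_S$.
\end{proof}

We now prove the two theorems. The first case of the following proof is
an adaptation of the leftmost path argument of Igusa~\cite{Igusa},
variants of which are used by Cholak and Igusa~\cite{CI}. The main new
step is the second case.

\begin{proof}[Proof of Theorem~\ref{bounding}]
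We build an enumeration operator $W$ and let $Z=W^Y$. By monotonicity,
$W^f \subseteq Z$ for each generic description $f$ of $Y$. So it is
enough to ensure that each column of each such $W^f$ is dense, and that
no $V_e$ is a dense subset of $Z$.

\medskip

\emph{Case 1: $Y$ has no $\Delta^0_2$ coarse description.} For each $e$
we define binary strings $\tau_0,\tau_1,\ldots$ effectively. Let
$\mathcal C_s$ be the clopen class of sets that extend no $\tau_t$ such
that $t<s$ and $V_{e,s}^{[e]} \cap I_t \neq \emptyset$. If $\mathcal
C_s$ is empty, then $\tau_s$ is undefined. Otherwise, let $\alpha_s$ be
the leftmost member of $\mathcal C_s$, and let $\tau_s$ be the shortest
initial segment of $\alpha_s$ that differs from all $\tau_t$ with
$t<s$. Put $I_s$ into column $e$ of $W^f$ if $\tau_s$ is undefined or
$f$ disagrees with $\tau_s$ at some point of $\dom f$.

Let $\mathcal C = \bigcap_s \mathcal C_s$. If $\mathcal C$ is empty,
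then almost all $\tau_s$ are undefined, and column $e$ of $W^f$ is
cofinite. Otherwise, the $\alpha_s$ converge to the leftmost member
$\alpha$ of $\mathcal C$, which is therefore $\Delta^0_2$. The $\tau_s$
are distinct, so each initial segment of $\alpha$ is properly extended
by almost all of them, and hence is itself one of them. If $f$ is a
generic description of $Y$, then $f$ disagrees with $\alpha$ somewhere,
as $\alpha$ is not a coarse description of $Y$. So again column $e$ of
$W^f$ is cofinite.

Suppose that $V_e$ is a dense subset of $Z$. If $\tau_t \prec Y$ then
$Z^{[e]} \cap I_t = \emptyset$, so $Y \in \mathcal C$, and $\alpha$
exists. But $V_e^{[e]}$ meets almost every block, so it meets some
$I_t$ with $\tau_t \prec \alpha$. Then $\alpha \notin \mathcal C$, a
contradiction.

\medskip

\emph{Case 2: $Y$ has a $\Delta^0_2$ coarse description $B$.} Let
$B_0,B_1,\ldots$ be a computable approximation to $B$. The idea is to
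ask $V_e$ to confirm most of our current guess at $Y \uhr I_k$, for one
$k$ after another. We cannot force $V_e$ to answer any particular
question, since we cannot afford to keep repeating it. Instead, we run
infinitely many copies of the procedure, with copy $m$ starting at
$k=m$. A dense $V_e$ can leave only finitely many copies waiting
forever, and any other copy yields a good partial description of $Y$.

We describe column $i = \langle e,r \rangle$. A \emph{test} for $k$,
opened at a stage $t \geq k$, occupies the block $I_t$ of this column.
It comes with the map $\pi_t : I_t \to I_k$ given by $\pi_t(x) =
\lfloor x/2^{t-k} \rfloor$, whose fibers all have the same size. At
stage $s = \langle m,u \rangle$, copy $m$ acts. If $u=0$, it opens a
test for $m$. Otherwise it has an open test for some $k$, opened at
some stage $t<s$, and it proceeds as follows.
\begin{enumerate}
\item If $d_t(V_{e,s}^{[i]}) \geq 1-2^{-r}$, then the test is
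\emph{passed}. For each $x \in V_{e,s}^{[i]} \cap I_t$, we
\emph{predict} that $Y(\pi_t(x)) = B_t(\pi_t(x))$. We \emph{release}
all other elements of $I_t$, and open a test for $k+1$.
\item Otherwise, if $B_s \uhr I_k \neq B_t \uhr I_k$, then the test is
\emph{canceled}. We release all of $I_t$, and open a new test for $k$.
\item Otherwise, the test stays open, and we release all of $I_s$.
\end{enumerate}
(A test opened at stage $s$ is for a number at most $m+u \leq s$, as
required.) Column $i$ of $W^f$ consists of the released numbers,
together with each $x$ in the block $I_t$ of a test such that either
\begin{itemize}
\item $f(\pi_t(x)) = B_t(\pi_t(x))$, or
\item $f$ contradicts a prediction made for column $i$ by stage $t$.
\end{itemize}

Let $f$ be a generic description of $Y$. If $f$ contradicts a
prediction made for column $i$, then this column of $W^f$ is cofinite.
Suppose that it does not, and let $N = (\omega \setminus \dom f) \cup
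(B \triangle Y)$, which has density $0$. Consider a test for $k$ opened
at stage $t$, and an $x \in I_t$ missing from column $i$ of $W^f$. The
test is not canceled. If it is passed, then $x$ gave rise to a
prediction, so $f(\pi_t(x))$ is undefined. If it stays open forever,
then $B_t \uhr I_k = B \uhr I_k$. Either way, $\pi_t(x) \in N$, so the
fraction of $I_t$ that is missing is at most $d_k(N)$. There are only
finitely many tests for each $k$, since only the copies $m \leq k$ open
them, and $B_s \uhr I_k$ converges. So column $i$ of $W^f$ is dense.

Now suppose that $V_e$ is a dense subset of $Z$, and fix $i = \langle
e,r \rangle$. We claim that every prediction made for column $i$ is
correct. Suppose that $x \in I_t$ gives rise to a prediction at stage
$s>t$, and that all predictions made before stage $s$ are correct. Then
$x \in V_e^{[i]} \subseteq Z^{[i]}$, and $x$ is never released, so the
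definition of $Z=W^Y$ gives $Y(\pi_t(x)) = B_t(\pi_t(x))$, as claimed.

If a test on $I_t$ stays open forever, then $d_t(V_e^{[i]}) <
1-2^{-r}$, so there are only finitely many such tests. Thus some copy
$m$ has none, and hence passes a test for every $k \geq m$. Its
predictions cover a fraction at least $1-2^{-r}$ of each such $I_k$. So
the predictions made for all the columns $\langle e,r \rangle$ with $r
\in \omega$ together form a partial computable generic description of
$Y$, a contradiction.
\end{proof}

The idea behind Theorem~\ref{thinthm} is as follows. A reduction from a
dense set should tolerate the loss of a fixed initial segment of its
oracle, together with any finite set of multiples of a high power of
$2$. Once a thin set has had a long gap, all but one of its remaining
elements are such multiples. The exceptional element belongs to only
one of $H_0$ and $H_1$, so the reduction on the other side survives.
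The role of the tree $T$ is to supply the long gaps.

To make this precise, let
\[
O(p,c,q) = \{y>p : \nu(y)<c \text{ or } y>q\}.
\]
Call an enumeration operator $\Gamma$ \emph{robust} if for all $p$ and
all $\epsilon>0$, there is a $c$ such that
\[
d_n\bigl(\Gamma^{O(p,c,q)}\bigr) \geq 1-\epsilon \quad \text{for all $n
\geq c$ and all $q$.}
\]
Any larger $c$ then works as well. The following lemma extracts a
single operator from a nonuniform reduction. A forcing argument with a
similar purpose appears in the joint work of Cholak, Hirschfeldt, and
Igusa in~\cite[Section 6]{CI}.

\begin{lem}
\label{robust}
Suppose that every column of $X$ is cofinite, that $Z$ is dense, and
that $Z \nug X$. Then there is a robust $\Gamma$ with $\Gamma^X
\subseteq Z$.
\end{lem}

\begin{proof}
Suppose not. We build a dense $D \subseteq X$ such that no $W_e^D$ is a
dense subset of $Z$, contradicting $Z \nug X$. We start with $D_0=X$,
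and choose numbers $0<c_0<c_1<\cdots$ as we go. At stage $s$, we obtain
$D_{s+1}$ from $D_s$ by removing finitely many $y$, all with $\nu(y)
\geq c_s$. Then every column of $D = \bigcap_s D_s$ is cofinite, so $D$
is dense.

The stages $\langle e,u \rangle$ are devoted to $W_e$. At stage $s =
\langle e,0 \rangle$, let $E$ be the finite set $X \setminus D_s$, let
$A$ be the computable set $\{y \in D_s : \nu(y)<c_s\}$, and let
$\Gamma$ be the operator given by $\Gamma^B = W_e^{(B \setminus E) \cup
A}$. Then $\Gamma^X = W_e^{D_s}$.

If $\Gamma^X \nsubseteq Z$, then pick a finite $F \subseteq D_s$ with
$W_e^F \nsubseteq Z$, remove nothing, and choose $c_{s+1}$ larger than
every element of $F$. Then $F \subseteq D$, so $W_e^D \nsubseteq Z$,
and $W_e$ needs no further attention.

Otherwise, $\Gamma$ is not robust, as witnessed by some $p$ and
$\epsilon$. Remove all $y \leq p$ with $\nu(y) \geq c_s$. At each stage
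$t = \langle e,u \rangle$ with $u>0$, pick $n \geq c_t$ and $q$ such
that $d_n(\Gamma^{O(p,c_t,q)}) < 1-\epsilon$, and remove all $y \leq q$
with $\nu(y) \geq c_t$. Then $D \subseteq (O(p,c_t,q) \setminus E) \cup
A$, so $d_n(W_e^D) < 1-\epsilon$. Since this happens for arbitrarily
large $n$, the set $W_e^D$ is not dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thinthm}]
A thin set has at most one element in each column, so by
Lemma~\ref{robust} there are robust $\Gamma_0$ and $\Gamma_1$ with
$\Gamma_j^{\omega \setminus H_j} \subseteq Z$. For each $x$, let
$\mathcal P_x$ be the class of all pairs $(K_0,K_1)$ of disjoint sets
with thin union such that
\[
x \notin \Gamma_0^{\omega \setminus K_0} \cup \Gamma_1^{\omega
\setminus K_1}.
\]
These are uniformly $\Pi^0_1$ classes, so by compactness $U = \{x :
\mathcal P_x = \emptyset\}$ is c.e. If $x \in U$ then $(H_0,H_1) \notin
\mathcal P_x$, so $x \in Z$. It remains to show that $U$ is dense.

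For $x \notin U$, let $(K_0^x,K_1^x)$ be the leftmost member of
$\mathcal P_x$, and let $K^x = K_0^x \cup K_1^x$. These sets are
uniformly $\Delta^0_2$. Being thin and arithmetical, each $K^x$ is
finite. Let
\[
N(p,c) = \{x \notin U : K^x \cap (p,c] = \emptyset\}.
\]

We claim that for all $p$ and $\epsilon>0$, there is a $c>p$ with
$\ud(N(p,c)) \leq 2\epsilon$. Take $c>p$ witnessing the robustness of
both $\Gamma_j$ for $p$ and $\epsilon$. Given $n \geq c$, let $q$ bound
the elements of all the sets $K^x$ with $x \in I_n \setminus U$. Let $x
\in N(p,c) \cap I_n$. The elements of $K^x$ greater than $p$ are all
greater than $c$, so every one of them except the least has $\nu$-value
greater than $c$. This least element, if it exists, is in only one of
$K_0^x$ and $K_1^x$. So for some $j$, the set $K_j^x$ is disjoint from
$O(p,c,q)$, whence $x \notin \Gamma_j^{O(p,c,q)}$. Thus $d_n(N(p,c))
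\leq 2\epsilon$, which proves the claim.

Now suppose that $\ud(\omega \setminus U) > \delta$ for some rational
$\delta>0$. Let $p_0=0$, and let $p_{i+1}$ be the least $c>p_i$ with
$\ud(N(p_i,c)) \leq 2^{-i-1}\delta$. This sequence is arithmetical. For
each $l$, we have $\ud(\bigcup_{i<l} N(p_i,p_{i+1})) < \delta$, so
there is an $x \notin U$ outside this union. The thin set $K^x$ then
meets $(p_i,p_{i+1}]$ for all $i<l$. By compactness, some thin set
meets all of these intervals, which we have seen is impossible.
\end{proof}

This completes the proof of Theorem~\ref{main}. Unlike the sets in
Theorem~\ref{hthm}, the sets $X_S$ with $S$ infinite are not
arithmetical.

\medskip

We turn to the distribution of minimal pairs.

\begin{q}[Hirschfeldt~\cite{Hirschfeldt}]
\label{halfq}
Is every nonzero (uniform or nonuniform) generic degree half of a
minimal pair?
\end{q}

We show that, on the contrary, halves of minimal pairs must be very
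close to computable. The \emph{coarse computability bound} $\gamma(X)$
of Hirschfeldt, Jockusch, McNicholl, and Schupp~\cite{HJMS} is the
supremum of the lower densities of the sets $\{n : X(n)=C(n)\}$, for
computable $C$.

\begin{thm}
\label{gammathm}
If $\gamma(X)<1$ and $Y$ is not generically computable, then some set
that is not generically computable is uniformly generically reducible
to both $X$ and $Y$. So neither generic degree of $X$ is half of a
minimal pair.
\end{thm}

\begin{proof}
By Theorem~\ref{bounding}, we may assume that $Y$ is dense. Fix a
rational $\theta>0$ such that $\ud(X \triangle C) > 6\theta$ for every
computable $C$. If $\sigma$ is a binary string of length $2^n > 2^m$,
and $A$ is a set or a string of the same length, let $\dist_m(\sigma,A)
= \max_{m \leq k<n} d_k(\sigma \triangle A)$. An \emph{$m$-list} is a
set of $2^m$ such strings, all of the same length, any two of which
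have $\dist_m$ greater than $3\theta$. There are infinitely many
$m$-lists, and we can list them effectively.

We build a set $Z$. For column $i = \langle e,r \rangle$, we again run
infinitely many procedures, with procedure $m$ acting at the stages
$\langle m,u \rangle \geq 2m$. If it has no open test when it acts at
stage $t$, then it opens a test on $I_t$ for the next $m$-list $L$. It
does so by dividing $I_t$ into $2^{2m}$ cells $J(\sigma,y)$ of equal
size, indexed by $\sigma \in L$ and $y \in I_m$. The test is passed
when the procedure sees, at a later stage $s$, a $\sigma \in L$ for
which the set
\[
F = \{y \in I_m : V_{e,s}^{[i]} \cap J(\sigma,y) \neq \emptyset\}
\]
has $d_m(F) \geq 1-2^{-r}$. The procedure then closes the test and
\emph{records} $(m,\sigma,F)$ for one such $\sigma$. It keeps one
element of $V_{e,s}^{[i]} \cap J(\sigma,y)$ for each $y \in F$, and
releases the rest of $I_t$. If no test is opened at a stage $t$, we
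release all of $I_t$. Let $Z^{[i]}$ consist of the released numbers and
all cells $J(\sigma,y)$, from tests of any procedure $m$, such that $y
\in Y$ or $\dist_m(\sigma,X) > \theta$.

We first show that $Z$ is dense and uniformly reducible to both sets.
In a passed test, the unreleased fraction of $I_t$ is at most $2^{m-t}
\leq 2^{-t/2}$. So we need only consider tests that stay open forever,
of which there is at most one for each $m$. Given a dense $D \subseteq
Y$, we enumerate the released numbers and the cells with $y \in D$. In
a test of procedure $m$, we obtain a fraction at least $d_m(D)$ of the
block, so $Z \ug Y$. Given a generic description $f$ of $X$, we
enumerate the released numbers and the cells of procedure $m$ for which
$f$ disagrees with $\sigma$ on more than $\theta 2^k$ elements of some
$I_k$ with $k \geq m$. For large $m$, we have $d_k(\dom f) \geq
1-\theta$ for all $k \geq m$, so any two strings that escape this
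condition have $\dist_m$ at most $3\theta$. Thus at most one string in
each $m$-list escapes, and we miss a fraction at most $2^{-m}$ of the
block. So $Z \ug X$.

If $Z$ has no dense c.e.\ subset, we are done. So suppose that $V_e$ is
a dense subset of $Z$. We show that then $Y \ug X$, which also
suffices.

Fix $i = \langle e,r \rangle$. By averaging, a test on $I_t$ is passed
if $d_t(V_e^{[i]}) \geq 1-2^{-r}$. So for almost all $m$, procedure $m$
passes a test for every $m$-list. We claim that each such procedure
records an initial segment of $X$. Otherwise, $X$ is in the $\Pi^0_1$
class $\mathcal Q$ of sets extending none of the strings it records.
Call $A$ and $A'$ \emph{far} if $d_k(A \triangle A') > 3\theta$ for
some $k \geq m$. There are no $2^m$ pairwise far members of $\mathcal
Q$, since long enough initial segments of them would form an $m$-list.
Choose a largest family of pairwise far members of $\mathcal Q$ that
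includes $X$, and a $\tau \prec X$ long enough to witness that $X$ is
far from the others. By maximality, no member of $\mathcal Q$ extending
$\tau$ is far from $X$. So for each $k \geq m$, any two such members
differ on at most $6\theta 2^k$ elements of $I_k$. By compactness, we
can effectively find a clopen superset of $\{A \in \mathcal Q : \tau
\prec A\}$ with the same property for this $k$. Let $C \uhr I_k$ be
copied from any member of this superset. Then $C$ is computable and
$\ud(X \triangle C) \leq 6\theta$, a contradiction.

Now, given a generic description $f$ of $X$, enumerate $F$ whenever
$(m,\sigma,F)$ is recorded for some column $\langle e,r \rangle$ and
$f$ agrees with $\sigma$ on at least $(1-\theta)2^k$ elements of each
$I_k$ with $2^m \leq 2^k < |\sigma|$. In this situation
$\dist_m(\sigma,X) \leq \theta$. The numbers kept for this record are
in the corresponding column of $Z$ and are never released, so $F
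\subseteq Y$. By the claim, for each $r$ and almost all $m$, we
enumerate an $F$ with $d_m(F) \geq 1-2^{-r}$. So we enumerate a dense
subset of $Y$.
\end{proof}

If $\gamma(X)=1$, then for some $m$ and some computable $C$, the set
$X$ is in the $\Pi^0_1$ class $\{A : \forall k \geq m\, [d_k(A
\triangle C) \leq 1/4]\}$, which is null and nowhere dense. So no
weakly $1$-random or weakly $1$-generic set has a generic degree that
is half of a minimal pair. This fact strengthens Royer's theorem, as it
shows that even the projection of the set of minimal pairs is null (and
meager).

Furthermore, if $A$ is noncomputable, then $\bigcup_{k \in A} I_k$ has
coarse computability bound less than $1$, by majority vote, and it is
uniformly reducible to $\mathcal R(A) = \{n>0 : \nu(n) \in A\}$. So a
half of a minimal pair cannot bound $\mathcal R(A)$. That is, both
halves of a minimal pair are quasiminimal, whereas the theorem of
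Igusa~\cite{Igusa} mentioned above shows that at least one of them is.

The answer to Question~\ref{halfq} is negative even for dense sets.

\begin{prop}
\label{ceprop}
There is a dense co-c.e.\ set whose uniform and nonuniform generic
degrees are nonzero and are not halves of minimal pairs.
\end{prop}

\begin{proof}
Divide each $I_{2k}$ into cells $J_y$ of size $2^k$, for $y \in I_k$.
For each $y \in I_k$ and $e \leq k$, enumerate into $E$ the first
element of $J_y$ to enter $V_e$, if there is one. Then $d_{2k}(E) \leq
(k+1)2^{-k}$, so $X = \omega \setminus E$ is dense, and $E$ meets every
dense c.e.\ set.

By Theorem~\ref{bounding}, it is enough to find a nonzero common lower
bound of $X$ and a given dense set $Y$ with no dense c.e.\ subset. Let
$Z$ be the complement of $E \cap \bigcup_{y \notin Y} J_y$. Then $Z \ug
X$, because $Z \supseteq X$. Also $Z \ug Y$, because from a dense $D
\subseteq Y$ we can enumerate the odd-numbered blocks and $\bigcup_{y
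\in D} J_y$. If $V_e$ were a dense subset of $Z$, then $\{y \geq 2^e :
V_e \cap J_y \neq \emptyset\}$ would be a dense c.e.\ subset of $Y$.
\end{proof}

Finally, we consider a notion studied by Astor, Hirschfeldt, and
Jockusch~\cite{AHJ}, in which a description must announce its
omissions.

\begin{defn}
A total function $f : \omega \to \{0,1,\square\}$ is an \emph{effective
dense description} of $A$ if $\{n : f(n) \neq \square\}$ is dense and
$f$ agrees with $A$ on this set. If $A$ has a computable such
description, it is \emph{effectively densely computable}. We call $A$
\emph{nonuniformly effectively densely reducible} to $B$ if each
effective dense description of $B$ computes one of $A$, and
\emph{uniformly} so if a single Turing functional always works.
\end{defn}

They asked whether the corresponding degree structures have minimal
pairs, and Hirschfeldt~\cite{Hirschfeldt} explained why his
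construction does not readily adapt to them. Ours does. The proof uses
generic effective dense descriptions; forcing notions that produce such
descriptions have also been developed by Gerdes~\cite{Gerdes}.

\begin{thm}
\label{edthm}
Let the sets $X_S$ be as in the proof of Theorem~\ref{main}. If $S$ and
$S'$ are infinite and $S \cap S'$ is finite, then the degrees of $X_S$
and $X_{S'}$ form a minimal pair in both the nonuniform and the uniform
effective dense degrees.
\end{thm}

\begin{proof}
Neither set is generically computable, so neither is effectively
densely computable. We may assume that $S \cap S' = \emptyset$, and
write the two sets as $X_j = \omega \setminus H_j$, for disjoint
$H_0,H_1 \subseteq H$. Let $Z$ be nonuniformly effectively densely
reducible to both. We show that $Z$ is effectively densely computable.
The choice of $G$ gives us the following property.
\begin{itemize}
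\item[$(*)$] If $\varphi$ is arithmetical and $p$ is large enough, then
there is at most one $h \in H$ with $h>p$ and $\nu(h) \leq \varphi(p)$,
and there is none if $p \in H$.
\end{itemize}
In particular, the same holds for the $h \in H$ with $p<h \leq
\varphi(p)$.

A \emph{condition} is a pair $u=(\sigma,c)$ with $\sigma \in
2^{<\omega}$ and $c \in \omega$, and its \emph{size} is
$\max(|\sigma|,c)$. A string $\tau$ \emph{obeys} $u$ if $\tau \succeq
\sigma$ and $\tau(y)=1$ whenever $|\sigma| \leq y<|\tau|$ and
$\nu(y)<c$. If moreover $c' \geq c$, then $(\tau,c')$ \emph{extends}
$u$. Let $u[p] = (\sigma',c)$, where $\sigma'$ is the string of length
$\max(|\sigma|,p+1)$ that obeys $u$ and has as few $1$'s as possible.

Say that $\tau$ \emph{lies in} $X_j$ if $\tau^{-1}(1) \subseteq X_j$,
and that $u$ is \emph{$j$-safe} if $\sigma$ lies in $X_j$ and every $y
\geq |\sigma|$ with $\nu(y)<c$ is in $X_j$. If $u$ is $j$-safe, then so
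is $u[p]$. So is every extension of $u[p]$ of size at most $b$,
provided that no $h \in H_j$ has $h>p$ and $\nu(h) \leq b$.

If $\mathcal E$ is an arithmetical set of conditions, then every
$j$-safe $u$ has a $j$-safe extension that either is in $\mathcal E$ or
has no extension at all in $\mathcal E$. Indeed, if some $u[p]$ has no
extension in $\mathcal E$, then we take $u[p]$. Otherwise, we apply
$(*)$ to the least size $\varphi(p)$ of an extension of $u[p]$ in
$\mathcal E$, with $p$ a large element of $H$.

Fix $j$. We build a sequence of $j$-safe conditions, each extending the
previous one, that meets or avoids each arithmetical $\mathcal E$ in
this sense. We also devote a step to each Turing functional $\Phi$,
which we take to have values in $\{0,1,\square\}$. At this step we
pass, if possible, to a $j$-safe $(\tau,c)$ with $\Phi^\tau(x) =
1-Z(x)$ for some $x$. The strings in the sequence converge to a set $D
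\subseteq X_j$, all of whose columns are cofinite. So $D$ computes an
effective dense description of $X_j$, and hence there is a $\Phi_j$
such that $\Phi_j^D$ is an effective dense description of $Z$.

Call $(\tau,c)$ \emph{$\epsilon$-good} (for $\Phi_j$) if for every
$\rho$ obeying it and every $n \geq c$, there are at most $\epsilon
2^n$ many $x \in I_n$ with $\Phi_j^\rho(x)=\square$. This is a
$\Pi^0_1$ property, and it passes to extensions. We claim that some
$u_j$ in the sequence has the following properties.
\begin{enumerate}
\item If $\rho$ obeys $u_j$ and lies in $X_j$, and $\Phi_j^\rho(x) \in
\{0,1\}$, then $\Phi_j^\rho(x) = Z(x)$.
\item For every $v$ extending $u_j$ and every $n$, there is a $\rho$
obeying $v$ such that $\Phi_j^\rho$ converges on all of $I_n$.
\item For every rational $\epsilon>0$, every extension of $u_j$ has an
$\epsilon$-good extension.
\end{enumerate}
Property (1) holds from the step devoted to $\Phi_j$ onward. The
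conditions $v$ witnessing a failure of (2) form an arithmetical set.
The sequence does not meet this set, as $\Phi_j^D$ is total, so it
avoids it. For (3), fix $\epsilon$, and take $N$ such that $\Phi_j^D$
has at most $\epsilon 2^n$ many $\square$'s in $I_n$ for all $n \geq
N$. The sequence avoids the set of $(\rho,c)$ for which $\Phi_j^\rho$
violates this bound, so it contains an $\epsilon$-good condition.
Therefore it does not meet, and hence avoids, the arithmetical set of
conditions that for some $\epsilon$ have no $\epsilon$-good extension.

By replacing $u_0$ and $u_1$ with $u_0[p]$ and $u_1[p]$ for a suitable
$p$, we can also ensure the following.
\begin{enumerate}
\item[(4)] There are no $j,j' \leq 1$, no $x$, and no $\rho$ and
$\rho'$ obeying $u_j$ and $u_{j'}$, respectively, such that
$\Phi_j^\rho(x)=0$ and $\Phi_{j'}^{\rho'}(x)=1$.
\end{enumerate}
Otherwise, we could find such strings for $u_0[p]$ and $u_1[p]$
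effectively in $p$. For large $p \in H$, they would lie in $X_j$ and
$X_{j'}$ by $(*)$, contradicting (1).

For $p>0$, let $\varphi(p)$ be the least $b$ such that for both $j$,
the condition $u_j[p]$ has a $1/p$-good extension of size at most $b$.
Then $\varphi$ has a computable approximation $\varphi_n$ that is
nondecreasing in $n$. Fix $p_0>0$ such that $(*)$ holds for $\varphi$
and all $p \geq p_0$.

We define a total computable function $\Psi$ on $I_n$ as follows.
Consider each $p \in [p_0,n]$ and each pair $v_0,v_1$ such that $v_j$
extends $u_j[p]$ and has size at most $\varphi_n(p)$. Using (2), find a
$\rho_j$ obeying $v_j[n]$, and then a $\rho'_j$ obeying
$v_j[|\rho_j|]$, such that $\Phi_j^{\rho_j}$ and $\Phi_j^{\rho'_j}$
converge on all of $I_n$. For $x \in I_n$, if there is a choice of
$p,v_0,v_1$ for which all four resulting values at $x$ are in
$\{0,1\}$, then let $\Psi(x)$ be their common value. By (4), this value
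is well defined. Otherwise, let $\Psi(x)=\square$.

For each $p \geq p_0$ and all large $n$, one of the pairs considered
consists of $1/p$-good conditions of size at most $n$. Then
$d_n(\Psi^{-1}(\square)) \leq 4/p$. So $\Psi^{-1}(\square)$ has density
$0$.

It remains to check correctness. Let $\psi(n)$ be a computable bound on
the lengths of the strings found for $I_n$, and let $n$ be large enough
for $(*)$ to hold for $\psi$ at $n$. Suppose that $\Psi(x) \in \{0,1\}$
for some $x \in I_n$, via $p,v_0,v_1$. By $(*)$ for $\varphi$, there is
a $j$ such that no $h \in H_j$ has $h>p$ and $\nu(h) \leq \varphi(p)$.
Then $v_j$ is $j$-safe, and hence so are $v_j[n]$ and $v_j[|\rho_j|]$.
If $\rho_j$ does not lie in $X_j$, then $H$ meets the interval
$(n,|\rho_j|)$. If $\rho'_j$ does not lie in $X_j$, then $H$ meets
$(|\rho_j|,|\rho'_j|)$. By $(*)$ for $\psi$, these cannot both happen,
so $\Psi(x)=Z(x)$ by (1). Thus a finite modification of $\Psi$ is a
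computable effective dense description of $Z$.
\end{proof}

The proof of Theorem~\ref{bounding} does not carry over to effective
dense reducibility. In its second case, numbers are released by a c.e.\
process, while an effective dense description must decide at a finite
stage which numbers to omit. So we have not obtained the full analog of
Theorem~\ref{main}.

\begin{oq}
Does every nonzero (uniform or nonuniform) effective dense degree bound
a minimal pair?
\end{oq}

In the generic degrees, Theorem~\ref{gammathm} gives a necessary
condition for being half of a minimal pair, and
Proposition~\ref{ceprop} shows that it is not sufficient.

\begin{oq}
Which generic degrees are halves of minimal pairs? Together with
$\mathbf 0$, do they form an ideal?
\end{oq}

\end{document}
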